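\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\USW}{\textup{\texttt{MAX-USW}}}

\title{Fair Allocation under Matroid Rank Valuations with Fewer Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many valuation queries are needed to divide $m$ indivisible goods fairly among $n$ agents with matroid rank valuations. The General Yankee Swap algorithm of Viswanathan and Zick maximizes a large family of justice criteria with $\tO((n+m)m)$ queries. For the same family, and with the same welfare and incentive guarantees, we give (a) a deterministic algorithm that makes $\tO((n+m)\sqrt m)$ queries, and (b) a zero-error randomized algorithm that makes $\tO(\rho^{2/3}(n+m)^{4/3})$ queries in expectation, where $\rho$ is the size of the largest bundle in the output.

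The second bound is new even if fairness is ignored and every agent wants only one good. In that case it says that a maximum matching in a bipartite graph on $d$ vertices can be found with $\tO(d^{4/3})$ demand queries. This answers, for randomized algorithms, Nisan's question of whether $o(d^{3/2})$ demand queries suffice.
\end{abstract}

\section{Introduction}

A registrar has to distribute course seats among thousands of students. Each student wants a handful of courses, and only the student knows which combinations are useful. The registrar learns this by asking questions of the form ``how many of these seats could you use?'' When the answers come from \emph{matroid rank valuations}, there are allocations that are fair, efficient and computable by a truthful mechanism \cite{BEF21,BCIZ21}. We would like to find one without asking each student too many questions.

Viswanathan and Zick \cite{VZ23} gave a single algorithm for this setting, \emph{General Yankee Swap}. It maximizes every justice criterion that satisfies two conditions; we call such criteria \emph{valid}. Weighted leximin and weighted Nash welfare are examples. The algorithm hands out one unit of utility at a time and searches the whole instance for each unit, so it makes quadratically many queries.

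Better bounds are known when the only goal is utilitarian welfare. For $n=O(m)$, Terao \cite{Terao23} needs $\tO(m^{3/2})$ queries. The exponent $3/2$ is also the best we know of in the simplest case, where each agent wants one good and the problem is bipartite matching. Nisan \cite[Open Problem 1]{Nisan21} asked whether it can be lowered there, and Blikstad et al.\ \cite{BBEMN22} list the same question as open. We show that
\begin{quote}
\emph{every valid justice criterion can be maximized with query exponent $3/2$, and with exponent $4/3$ when the bundles are small.}
\end{quote}

\subsection{Our Contribution}

Our main result is Theorem~\ref{thm:main}. It computes an allocation with exactly the utilities of General Yankee Swap, at the costs shown in Table~\ref{tab}. The allocation therefore maximizes both the justice criterion and utilitarian welfare. The resulting mechanisms are strategyproof (Proposition~\ref{prop:sp}).

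The bundle size $\rho$ need not be known in advance, and the matroids are arbitrary. For $n=O(m)$, the randomized bound is polynomially smaller than $m^{3/2}$ whenever $\rho\le m^{1/4-\Omega(1)}$. It is a bound on queries only: as in Nisan's model, computation between queries is not charged.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Source & Valuations & Objective & Valuation queries\\
\midrule
Viswanathan and Zick \cite{VZ23} & matroid rank & any valid criterion & $\tO((n+m)m)$\\
Terao \cite{Terao23} & matroid rank & welfare only & $\tO((n+m)\sqrt m)$\\
Nisan \cite{Nisan21} & rank one & welfare only & $\tO((n+m)^{3/2})$\\
\midrule
Theorem~\ref{thm:main}(a) & matroid rank & any valid criterion & $\tO((n+m)\sqrt m)$\\
Theorem~\ref{thm:main}(b) & matroid rank & any valid criterion & $\tO(\rho^{2/3}(n+m)^{4/3})$\\
\bottomrule
\end{tabular}
\caption{Bounds for exact optimization. The last one holds in expectation; the others are deterministic.}
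\label{tab}
\end{table}

The main ingredient is an algorithm that finds a bipartite matching within $\varepsilon d$ of the maximum with $\tO(d/\sqrt\varepsilon)$ demand queries (Theorem~\ref{thm:matching}). The corresponding bound for the ascending auction is $O(d/\varepsilon)$ \cite{Nisan21}.

\subsection{Our Techniques}

The proof has three parts. First, we reduce every valid criterion to welfare maximization on subproblems of total size $\tO(n+m)$. This adapts the decomposition method of Fujishige \cite{Fuj80} and Groenevelt \cite{Gro91}; similar recursions are known for vertex-weighted matchings \cite{SM84} and semi-matchings \cite{FLN14}. With matroids, one agent may have to appear on both sides of a split, and we must bound the number of copies.

Second, we solve the matching problem. Like Blikstad et al.\ \cite{BBEMN22}, we apply cutting planes to the vertex cover program. Their queries may involve all agents at once, which makes a violated constraint easy to find. Our queries address one agent, so we look for violations by sampling with adaptive weights, in the spirit of Clarkson \cite{Cla95}. We measure progress by an inscribed ellipsoid \cite{TKE88}. As in the interior point methods of M\k{a}dry \cite{Mad13} and of Kathuria, Liu and Sidford \cite{KLS20}, where the exponent $4/3$ also appears, we perturb a few troublesome constraints and finish with augmenting paths.

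What makes these ideas work together is a trust region in which \emph{no new cut excludes the previous iterate}. By convexity, the cuts of round $t$ can then make only about a $1/t^2$ fraction of the total progress, on average. So few agents can be seriously violated at the end of a round, and each of them is violated by at most the radius of the trust region.

Third, we pass from matchings to matroids. A matching in the exchange graph may propose swaps that an agent cannot perform simultaneously. Scaled by $1/\rho$, the swaps form a feasible fractional allocation, which we round with short augmenting paths.

\subsection{Related Work}

Benabbou et al.\ \cite{BCIZ21}, Babaioff et al.\ \cite{BEF21} and Barman and Verma \cite{BV21} gave polynomial time algorithms for particular fairness notions under matroid rank valuations. Following \cite{VZ23}, Suksompong and Teh \cite{ST23} proved monotonicity and group strategyproofness for concave weighted welfarist rules, and Lucet et al.\ \cite{LBBM26} studied multilevel allocation. We are not aware of an earlier subquadratic query bound for general valid criteria.

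Welfare maximization in our setting is the matroid partition problem, a close relative of matroid intersection \cite{Cun86,CLSSW19}. The rank query algorithms for $(1-\varepsilon)$-approximate matroid intersection in \cite{CLSSW19,HK26} have a cost proportional to $1/\varepsilon$. Mehra, Mukhopadhyay and Shah \cite{MMS26} study a different resource in Nisan's model, the number of adaptive rounds.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $G$ the set of $m$ goods. The valuation $v_i$ of agent $i$ is the rank function of a matroid on $G$. A \emph{valuation query} returns $v_i(S)$ for one agent $i$ and one set $S$. The notation $\tO$ hides polylogarithmic factors in the size of the instance, and $e_i$ is the $i$-th unit vector.

An \emph{allocation} $X$ consists of disjoint bundles $X_1,\dots,X_n\subseteq G$; some goods may be left over. Throughout, allocations are \emph{non-redundant}, meaning $v_i(X_i)=|X_i|$. This loses nothing, since each bundle can be replaced by one of its bases. We write $u^X=(|X_1|,\dots,|X_n|)$, $|X|=\sum_i|X_i|$ and $|Y\setminus X|=\sum_i|Y_i\setminus X_i|$. An allocation is \USW{} if it maximizes $|X|$. A vector is \emph{feasible} if it equals $u^X$ for some $X$. The feasible vectors form a downward closed subset of $\Z^n_{\ge0}$.

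For $c\in\Z^n_{\ge 0}$, the instance \emph{capped at $c$} has the valuations $\min(v_i,c_i)$, which are again matroid rank functions.

\subsection{Item Exchange Graph}

The \emph{exchange graph} of $X$ has an arc from $b\in X_i$ to $g\notin X_i$ whenever $X_i-b+g$ is independent for $i$. Let $F_i(X)$ be the set of goods $g\notin X_i$ for which $X_i+g$ is independent. A \emph{transfer path} for $i$ is a path from $F_i(X)$ to an unallocated good. Its length is its number of goods. The following facts are standard; see \cite{Edm70,BV21} and \cite[Sections 2.1 and 5]{VZ23}.

\begin{lemma}\label{lem:paths}
Let $X$ be an allocation.
\begin{enumerate}
\item[(i)] Agent $i$ has a transfer path if and only if $u^X+e_i$ is feasible. Augmenting along a shortest one gives an allocation with utilities $u^X+e_i$, and moves only the goods on the path.
\item[(ii)] $X$ is \USW{} if and only if no agent has a transfer path.
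\item[(iii)] For any $U\subseteq N$, a breadth first search from $\bigcup_{i\in U}F_i(X)$ takes $\tO(n+m)$ queries.
\end{enumerate}
\end{lemma}

Part (iii) is the binary search technique of \cite{CLSSW19}. One query tests whether an agent or a good has an undiscovered out-neighbor, and $O(\log m)$ more find one. We also use two published theorems.

\begin{theorem}[Edmonds \cite{Edm70}]\label{thm:edmonds}
A vector that lies in the independent set polytopes of two matroids on the same ground set is a convex combination of incidence vectors of common independent sets.
\end{theorem}

\begin{theorem}[Terao \cite{Terao23}]\label{thm:terao}
A deterministic polynomial time algorithm finds a \USW{} allocation $X$ with $\tO((n+m)\sqrt{|X|+1})$ valuation queries.
\end{theorem}

\subsection{Justice Criteria}

A \emph{justice criterion} $\Psi$ is a total preorder $\succeq_\Psi$ on $\Z^n_{\ge0}$. It is \emph{valid} if it satisfies the conditions of \cite{VZ23}:
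\begin{description}
\item[(C1)] If $x\ge y$ and $x\neq y$, then $x\succ_\Psi y$.
\item[(C2)] There is a \emph{gain function} $\phi$, whose values are lexicographically ordered real vectors, such that $x+e_i\succeq_\Psi x+e_j$ if and only if $\phi(x,i)\ge\phi(x,j)$. The value $\phi(x,i)$ depends only on $i$ and $x_i$, and is non-increasing in $x_i$.
\end{description}
The gain function is part of the input. General Yankee Swap starts with empty bundles and all agents active. It repeatedly selects the active agent of largest gain, with ties going to the smaller index. It augments along a shortest transfer path for that agent, or deactivates the agent if there is none. Let $x^*$ be the final utility vector.

\begin{theorem}[Viswanathan and Zick {\cite[Section 3.2]{VZ23}}]\label{thm:vz}
If $\Psi$ is valid, then $x^*$ is the lexicographically largest feasible vector among those that maximize $\Psi$. It also maximizes utilitarian welfare.
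\end{theorem}

\section{From Fairness to Welfare}\label{sec:reduction}

A \emph{slot} is a pair $(i,k)$ with $i\in N$ and $1\le k\le m$. It stands for the $k$-th unit of utility of agent $i$, and its gain is $\phi((k-1)e_i,i)$. Sort the slots by decreasing gain, breaking ties by smaller $i$ and then by smaller $k$. By (C2), each agent's slots appear in increasing order of $k$. Let $c^\tau_i$ count the slots of $i$ among the first $\tau$. No valuation query is needed to compute these numbers.

Put $\val_c(X)=\sum_i\min(|X_i|,c_i)$, and call $X$ \emph{$c$-optimal} if it maximizes $\val_c$. The maximum is the optimal welfare of the instance capped at $c$. If $(i,k)$ is the $\tau$-th slot, then
\begin{equation}\label{eq:increment}
\val_{c^\tau}(X)-\val_{c^{\tau-1}}(X)=\begin{cases}1&\text{if }|X_i|\ge k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:slots}
An allocation $X$ has $u^X=x^*$ if and only if it is $c^\tau$-optimal for all $0\le\tau\le nm$.
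\end{lemma}
\begin{proof}
By Lemma~\ref{lem:paths}(i), General Yankee Swap in effect scans the slots in order, and accepts a slot of $i$ when the current vector plus $e_i$ is feasible. Once a slot of $i$ is rejected, downward closure shows that $i$ can never be raised again. So the vector after $\tau$ slots is $\min(x^*,c^\tau)$, and none of its coordinates can be raised in the instance capped at $c^\tau$. By Lemma~\ref{lem:paths}, it maximizes welfare in that instance. This proves the ``only if'' direction. The converse holds because, by \eqref{eq:increment}, the numbers $\val_{c^\tau}(X)$ determine $u^X$.
\end{proof}

\subsection{The Algorithm}

A \emph{subproblem} consists of goods, agents with matroid rank valuations, and caps $c^\alpha\le\dots\le c^\beta$ such that consecutive vectors differ by at most one unit in total. A \emph{solution} is an allocation that is $c^\tau$-optimal for all $\alpha\le\tau\le\beta$. We start from the whole instance, with $\alpha=0$ and $\beta=nm$.

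\paragraph{Algorithm 1 (\texttt{Split}).} Below, $G$ and $v_i$ refer to the current subproblem. If $G$ is empty, return empty bundles.
\begin{enumerate}
\item Let $\omega=\lfloor(\alpha+\beta)/2\rfloor$. Find a \USW{} allocation $X$ of the instance capped at $c^\omega$.
\item If $\beta-\alpha\le1$, augment $X$ once in the instance capped at $c^\beta$, if that is possible, and return the result.
\item Let $U=\{i:|X_i|<c^\omega_i\}$. Let $R$ be the set of goods reachable from $\bigcup_{i\in U}F_i(X)$, and let $T=G\setminus R$. Put $A=U\cup\{i:X_i\cap R\ne\emptyset\}$, and $t_i=|X_i\cap T|$ for $i\in A$.
\item Recursively find a solution $Y$ of the \emph{lower} subproblem. It has goods $R$, agents $A$, valuations $v_i'(S)=v_i(S\cup T)-v_i(T)$, and caps $\max(c^\tau_i-t_i,0)$ for $\alpha\le\tau\le\omega$.
\item Recursively find a solution $Z$ of the \emph{upper} subproblem. It has goods $T$ and all the agents, with their valuations restricted to $T$. For $\omega\le\tau\le\beta$, the cap of $i$ is $t_i$ if $i\in A$, and $c_i^\tau$ otherwise.
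\item Return $Y\cup Z=(Y_i\cup Z_i)_i$, where $Y_i=\emptyset$ for $i\notin A$.
\end{enumerate}
We say that the agents of $A$ become \emph{frozen} in the upper subproblem. A frozen agent stays frozen in all descendants, and its cap does not depend on $\tau$. Frozen agents with cap $0$ are deleted from a subproblem and receive nothing in it.

\subsection{Analysis}

\begin{lemma}\label{lem:split}
\texttt{Split} returns a solution.
\end{lemma}
\begin{proof}
In Step 2, the optimal values for $c^\alpha$ and $c^\beta$ differ by at most one, and an augmentation lowers no utility. So the result is optimal for both vectors. Now suppose that the algorithm recurses.

As $X$ is \USW{} under the caps $c^\omega$, every good in $R$ is allocated. We claim that $v_i(T)=t_i$ for $i\in A$. Otherwise $(X_i\cap T)+g$ is independent for some $g\in T\setminus X_i$. If $X_i+g$ is dependent, its unique circuit contains some $b\in X_i\cap R$, and there is an arc from $b$ to $g$. If $X_i+g$ is independent, then either $i\in U$ and $g\in F_i(X)$, or there is an arc to $g$ from a good in $X_i\cap R$. In each case $g\in R$, a contradiction.

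The bundles $X_i\cap T$ fill all the caps of the upper subproblem at index $\omega$, so $Z$ fills them too. Thus $|Z_i|\ge c_i^\omega$ for $i\notin A$, and $Z_i$ is a basis of $T$ for $i\in A$. It follows that each $Y_i\cup Z_i$ is independent. The bundles $X_i\cap R$ have value $|R|$ in the lower subproblem at index $\omega$, so
\begin{equation}\label{eq:lowerfull}
\sum_{i\in A}\min(|Y_i|,c_i^\omega-t_i)=|R|.
\end{equation}

Let $W$ be any allocation, and first let $\tau\le\omega$. Under $Y\cup Z$ the agents outside $A$ reach their caps. For $i\in A$ we have $|W_i|\le t_i+v_i'(W_i\cap R)$, and hence
\[
\min(|W_i|,c^\tau_i)\le\min(t_i,c_i^\tau)+\min\bigl(v_i'(W_i\cap R),\max(c_i^\tau-t_i,0)\bigr).
\]
Equality holds for $W=Y\cup Z$, and $Y$ maximizes the sum of the last terms. So $Y\cup Z$ is $c^\tau$-optimal.

Next let $\tau\ge\omega$. Since $|W_i\cap T|\le t_i$ for $i\in A$, the value $\val_{c^\tau}(W)$ is at most $|R|$ plus the optimum of the upper subproblem at index $\tau$. By \eqref{eq:lowerfull}, $Y\cup Z$ attains this bound.
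\end{proof}

The \emph{size} of an instance is its number of agents plus its number of goods.

\begin{theorem}\label{thm:reduction}
An allocation with utilities $x^*$ can be found by making $\tO(n+m)$ queries and computing \USW{} allocations of instances of total size $\tO(n+m)$. Each of these instances has at most $n$ agents and $m$ goods. Its valuations have the form $S\mapsto\min(v_i(S\cup T_i)-v_i(T_i),c_i)$, so a query to it costs $O(1)$ original queries.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:slots} and~\ref{lem:split}. The recursion has depth $O(\log(n+m))$, and Steps 2 and 3 are breadth first searches. It suffices to show that the subproblems at any one depth have total size at most $n+2m$.

Their sets of goods are disjoint. An unfrozen agent remains unfrozen in exactly one child, so there are at most $n$ unfrozen agents in total.

We claim that every subproblem has an allocation that fills the caps of all its frozen agents. In an upper subproblem, the bundles $X_i\cap T$ do so. For a lower subproblem, let $W$ be such an allocation of the parent. Then $v_i'(W_i\cap R)\ge|W_i|-t_i$ for $i\in A$, so bases of the sets $W_i\cap R$ do so. Every frozen agent that is not deleted has a positive cap. Hence a subproblem has no more frozen agents than goods.
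\end{proof}

\section{Strategyproofness}

Our bundles may differ from those of General Yankee Swap, and this could matter to an agent who lies. We therefore prove truthfulness directly. Agents report matroid rank functions; as in \cite{VZ23}, any other report is replaced by the zero function.

\begin{prop}\label{prop:sp}
Suppose that on every reported profile a mechanism returns a non-redundant allocation with that profile's vector $x^*$. Then no agent gains by misreporting, whatever random choices the mechanism makes.
\end{prop}
\begin{proof}
Let $X$ be an outcome when $i$ reports $v_i$, and $X'$ an outcome when $i$ reports $v_i'$. Suppose that $v_i(X_i')\ge k$, where $k=|X_i|+1$, and let $(i,k)$ be the $\tau$-th slot. Cap the other agents at $c^\tau$ and agent $i$ at $j$. Let $o(j)$ and $o'(j)$ be the optimal welfare under the two reports. Clearly $o(0)=o'(0)$ and $o(j)\le o(0)+j$.

Start from an optimum for $j=0$ and augment for $i$, under $v_i'$, for as long as possible. Say there are $j_0$ augmentations. By downward closure, no other agent acquires a transfer path in the capped instance. So Lemma~\ref{lem:paths} gives $o'(j)=o(0)+\min(j,j_0)$.

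Lemma~\ref{lem:slots} and \eqref{eq:increment}, applied to $X'$, give $o'(k)>o'(k-1)$. Hence $o'(k)=o(0)+k$. The bundles of $X'$ have this same capped welfare under $v_i$, because $v_i(X_i')\ge k$. Thus $o(k)\ge o(0)+k>o(k-1)$. Now Lemma~\ref{lem:slots} and \eqref{eq:increment} give $|X_i|\ge k$, a contradiction.
\end{proof}

\section{Query Complexity}

By Theorem~\ref{thm:reduction}, it remains to maximize welfare. We treat matchings first and then matroids of small rank.

\subsection{Matching with Demand Queries}\label{sec:matching}

Let $\Gamma$ be an unknown bipartite graph on $d$ vertices, whose two nonempty sides we call \emph{rows} and \emph{columns}. A \emph{demand query} names a row and an ordering of the columns. It returns the first neighbor of the row in that ordering, if there is one. By binary search, it can be simulated with $O(\log d)$ queries that ask whether the row has a neighbor in a given set.

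Write $\nu$ for the size of a maximum matching, and $|z|$ for the sum of the coordinates of a vector $z$. A \emph{cover} is a vector $z\in\R^d_{\ge0}$ with $z_i+z_j\ge1$ on every edge $(i,j)$. Every cover of $\Gamma$ has $|z|\ge\nu(\Gamma)$.

An \emph{ellipsoid} is a pair $E=(y,M)$, where $y\in\R^d$ and $M$ is symmetric positive definite. It represents the set $\{y+M\xi:\|\xi\|\le1\}$, where $\|\cdot\|$ is the Euclidean norm. Convex combinations of ellipsoids are taken in the variables $(y,M)$. For $a\ne0$ and $\kappa\in[0,1]$, let
\[
h_{a,\kappa}(E)=a\cdot y-\kappa\|Ma\|.
\]
This function is concave in $E$ and affine in $\kappa$. A \emph{constraint} is an inequality $h_{a,\kappa}(E)\ge\beta$. It says that $E$, shrunk about its center by the factor $\kappa$, lies in a half-space.

Our first lemma says that even a shallow cut makes progress. The proof uses John's optimality conditions \cite{John48}.

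\begin{lemma}\label{lem:progress}
Let $E=(y,M)$ minimize $f(y,M)=c\cdot y-\ln\det M$ subject to finitely many constraints, and let $E'$ satisfy the same constraints. Suppose that $h_{a,\kappa}(E')-h_{a,\kappa}(E)\ge\delta\|Ma\|$ for some $a\ne0$ and $\kappa,\delta\in[0,1]$. Then $f(E')-f(E)\ge\delta^2/25$.
\end{lemma}
\begin{proof}
Apply the bijection $(y',M')\mapsto\bigl(M^{-1}(y'-y),(M^{-1}M'^2M^{-1})^{1/2}\bigr)$, and multiply $c$ and all normal vectors by $M$. This changes $f$ and the functions $h$ only by additive constants. So we may assume that $E=(0,I)$ and, after rescaling, that all normals are unit vectors. Write $E'=(y',I+Z)$ and $P=f(E')-f(E)$. We may assume that $P\le1/4$.

The ellipsoid $(0,I/2)$ is feasible and satisfies all the non-affine constraints strictly, so the KKT conditions hold at $E$. They give multipliers $\pi_e\ge0$ for the tight constraints $h_{a_e,\kappa_e}\ge-\kappa_e$ such that
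\[
\sum_e\pi_ea_e=c,\qquad\sum_e\pi_e\kappa_e\,a_ea_e^{\top}=I.
\]
Put $\sigma_e=a_e\cdot y'-\kappa_ea_e^\top Za_e$. As $E'$ is feasible and $\|(I+Z)a_e\|\ge1+a_e^\top Za_e$, we have $\sigma_e\ge0$. Moreover,
\[
P=\sum_e\pi_e\sigma_e+\bigl(\operatorname{tr}Z-\ln\det(I+Z)\bigr).
\]
Each eigenvalue $\zeta$ of $Z$ contributes $\zeta-\ln(1+\zeta)\ge0$ to the second term. Since $P<1-\ln2$, all the eigenvalues lie in $(-1,1)$, where the contribution is at least $\zeta^2/4$. Therefore $\|Z\|_F\le2\sqrt P$ and $\sum_e\pi_e\sigma_e\le P$.

Using $\kappa_e\le1$ and the Cauchy--Schwarz inequality,
\begin{align*}
\|y'\|^2&=\sum_e\pi_e\kappa_e(a_e\cdot y')(\sigma_e+\kappa_ea_e^\top Za_e)\\
&\le\|y'\|P+\Bigl(\sum_e\pi_e\kappa_e(a_e\cdot y')^2\Bigr)^{1/2}\Bigl(\sum_e\pi_e\kappa_e\|Za_e\|^2\Bigr)^{1/2}=\|y'\|\,(P+\|Z\|_F).
\end{align*}
Hence $\delta\le\|y'\|+\|Z\|_F\le P+4\sqrt P\le5\sqrt P$.
\end{proof}

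We now describe a procedure that halves the error of a cover. Its input is a number $k\in[1,d]$ and a cover $z\in[0,1]^d$ with $|z|\le\nu(\Gamma)+2k$. Its parameters are
\[
\lambda=\ln(4d),\quad\mu=\frac{k}{4d\lambda},\quad\gamma=\frac k{3d},\quad K=\Bigl\lceil\sqrt{8\lambda/\gamma}\Bigr\rceil,\quad\theta=\frac1{4(1+\ln K)},\quad S=\frac{3000\,d\lambda^3}{\theta}.
\]
The objective is the convex function $\Phi(y,M)=|y|-\mu\ln\det M$. For a row $i$ and a column $j$, put $a_{ij}=e_i+e_j$ and $h_{ij,\kappa}=h_{a_{ij},\kappa}$.

The \emph{box constraints} are $h_{e_v,1}\ge0$ and $h_{-e_v,1}\ge-2$ for all vertices $v$; they say that $E\subseteq[0,2]^d$. They imply $\|Me_v\|\le1$, so $\det M\le 1$ by Hadamard's inequality. Thus, in the box,
\begin{equation}\label{eq:box}
0\le h_{ij,\kappa}(E)\le4,\qquad\Phi(E)\ge|y|.
\end{equation}
For $u\in[0,1]^d$ let $\ball(u)=(u+\frac1{4d}\mathbf 1,\frac1{4d}I)$. This ellipsoid lies in the box, and
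\begin{equation}\label{eq:ball}
h_{ij,\kappa}(\ball(u))\ge u_i+u_j,\qquad\Phi(\ball(u))=|u|+\tfrac14+\tfrac k4\le|u|+\tfrac k2.
\end{equation}

Each row $i$ has a shrink factor $\kappa_i$ and a subsidy $b_i$. Its edges $(i,j)$ are meant to satisfy $h_{ij,\kappa_i}(E)\ge1-b_i$. The \emph{violation} of the row is
\[
\delta_i(E)=\max\Bigl\{0,\ \max_{j:\,(i,j)\in\Gamma}\frac{1-b_i-h_{ij,\kappa_i}(E)}{\|Ma_{ij}\|}\Bigr\}.
\]
The fraction can be computed for every column without any query. So one demand query gives $\delta_i(E)$ and, if this is positive, an edge that attains it. Finally, define
\[
w_i=e^{\lambda(1-\kappa_i)},\qquad W=\sum_iw_i,\qquad x_i(E)=\min\{1,\lambda\delta_i(E)\},\qquad q(E)=\frac1W\sum_iw_i\,x_i(E)^2.
\]

\paragraph{Algorithm 2 (\texttt{Refine}).} Start with $E_0=\ball(z)$, an empty edge set $H$, no cuts, and $\kappa_i=1$, $b_i=0$ for all rows. For $t=1,\dots,K$, run the following round.
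\begin{enumerate}
\item The \emph{program} of the round is to minimize $\Phi$ subject to the box constraints, all the cuts created so far, and the \emph{trust constraints}
\[
h_{ij,\kappa}(E)\ge h_{ij,\kappa}(E_{t-1})-\gamma t\qquad\text{for all rows $i$, all columns $j$ and }\kappa\in\{0,1\}.
\]
Let $E$ be a minimizer.
\item Draw $J\in\Z_{\ge0}$ with $\Pr[J=r]=\frac1{S+1}\bigl(\frac S{S+1}\bigr)^r$, and do the following $J$ times. Sample a row $i$ with probability $w_i/W$. If $\delta_i(E)>0$, add an edge $(i,j)$ that attains it to $H$, create the \emph{cut} $h_{ij,\kappa_i}\ge1-b_i$, and replace $E$ by a minimizer of the program with this cut added.
\item Set $E_t=(y_t,M_t)=E$. Compute $\delta_i(E_t)$ for all rows and set $q_t=q(E_t)$. If $\sum_{r\le t}r\,q_r>\theta$, stop and \emph{fail}.
\item For each row $i$: if $x_i(E_t)<1$, decrease $\kappa_i$ by $\delta_i(E_t)$; otherwise increase $b_i$ by $\gamma t$.
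\end{enumerate}
After round $K$, return $H$ and $z'=\min(\mathbf 1,y_K+b)$, where $b$ is zero on the columns.

\medskip
A cut keeps the values of $\kappa_i$ and $b_i$ with which it was created. The trust constraints extend to all $\kappa\in[0,1]$, since $h$ is affine in $\kappa$. A feasible program has a minimizer, because the box is bounded and $\Phi\to\infty$ as $M$ becomes singular. The next lemma shows that all the programs are feasible.

\begin{lemma}\label{lem:invariant}
For $t=0$, and after each completed round $t$:
\begin{enumerate}
\item[(i)] $W\le3d$, $|b|\le k/4$, and $\kappa_i\in[0,1]$ for all rows;
\item[(ii)] $h_{ij,\kappa_i}(E_t)\ge1-b_i$ for every edge $(i,j)$ of $\Gamma$.
\end{enumerate}
Consequently $y_t+b$ is a cover, and $E_t$ remains feasible throughout round $t+1$.
\end{lemma}
\begin{proof}
The case $t=0$ follows from \eqref{eq:ball}. We continue by induction.

Step 4 of round $r$ multiplies $w_i$ by at most $e^{x_i}\le1+2x_i$. By Cauchy--Schwarz, it multiplies $W$ by at most $1+2\sqrt{q_r}$. Since round $t$ did not fail,
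\[
\sum_{r\le t}\sqrt{q_r}\le\Bigl(\sum_{r\le t}r\,q_r\Bigr)^{1/2}\Bigl(\sum_{r\le t}\frac1r\Bigr)^{1/2}\le\sqrt{\theta(1+\ln K)}=\frac12.
\]
So $W\le ed\le3d<e^\lambda$, which forces $\kappa_i>0$. All weights are at least $1$, so at most $3dq_r$ rows receive a subsidy in round $r$. Hence $|b|\le3d\gamma\sum_{r\le t}r\,q_r\le k\theta\le k/4$. This proves (i).

If $\kappa_i$ is decreased in round $t$, then $h_{ij,\kappa_i}(E_t)$ rises by $\delta_i(E_t)\|M_ta_{ij}\|$, and (ii) follows from the definition of $\delta_i$. If $b_i$ is increased, (ii) follows from the trust constraints and from (ii) for $t-1$.

Finally, (ii) and $\kappa_i\ge0$ show that $y_t+b$ is a cover. Every cut of round $t+1$ is one of the inequalities in (ii), and $E_t$ satisfies the other constraints of that round by construction.
\end{proof}

\begin{lemma}\label{lem:correct}
If \texttt{Refine} does not fail, then $z'$ is a cover and $|z'|\le\nu(H)+k$.
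\end{lemma}
\begin{proof}
The vector $z'$ is a cover by Lemma~\ref{lem:invariant}. By K\H{o}nig's theorem, the final graph $H$ has a cover $z^*\in\{0,1\}^d$ with $|z^*|=\nu(H)$. By \eqref{eq:ball}, $E^*=\ball(z^*)$ satisfies the box constraints and every cut.

Let $\alpha=\min(1,\gamma t/4)$. By concavity and \eqref{eq:box}, the ellipsoid $(1-\alpha)E_{t-1}+\alpha E^*$ is feasible at the end of round $t$. Writing $g_t=\max\{0,\Phi(E_t)-\Phi(E^*)\}$, we obtain $g_t\le(1-\alpha)g_{t-1}\le e^{-\gamma t/4}g_{t-1}$. Also $g_0\le|z|\le d$. Hence $g_K\le de^{-\gamma K^2/8}\le1/4$, and
\[
|z'|\le\Phi(E_K)+|b|\le\Phi(E^*)+\tfrac14+\tfrac k4\le\nu(H)+k.\qedhere
\]
\end{proof}

It remains to bound the probability of failure. Let $\widehat E_t$ be the minimizer found in Step 1 of round $t$. Let $P_t=\Phi(E_t)-\Phi(\widehat E_t)\ge0$ be the amount by which the cuts of that round raise the optimum. The following estimate is the source of the speedup.

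\begin{lemma}\label{lem:budget}
If $\tau$ is the last round that is started, then $\sum_{t\le\tau}tP_t\le15k$.
\end{lemma}
\begin{proof}
By \eqref{eq:ball}, $\Phi(E_0)\le\nu(\Gamma)+5k/2$. By the trust constraints, adding $\gamma$ to each row coordinate of the center of $\widehat E_1$ gives a cover. So $\Phi(\widehat E_1)\ge\nu(\Gamma)-k/3$. As $\Phi(E_1)\le\Phi(E_0)$, we get $P_1\le3k$. This settles the case $\tau=1$, so assume that $\tau\ge2$.

Put $D_t=(\Phi(E_{t-1})-\Phi(E_t))/t$, which is nonnegative by Lemma~\ref{lem:invariant}. Fix $2\le t\le\tau$. Both $E_{t-2}$ and $\widehat E_t$ satisfy the box constraints and all the cuts of rounds $1,\dots,t-1$. The trust constraints of rounds $t-1$ and $t$ give
\[
h_{ij,\kappa}(\widehat E_t)\ge h_{ij,\kappa}(E_{t-2})-\gamma(2t-1).
\]
By concavity, $\frac t{2t-1}E_{t-2}+\frac{t-1}{2t-1}\widehat E_t$ was therefore feasible at the end of round $t-1$. Since $E_{t-1}$ was a minimizer at that time,
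\[
(2t-1)\Phi(E_{t-1})\le t\,\Phi(E_{t-2})+(t-1)\Phi(\widehat E_t).
\]
This rearranges to $\Phi(E_{t-1})-\Phi(\widehat E_t)\le tD_{t-1}$, that is, $P_t\le t(D_{t-1}-D_t)$. Summing by parts,
\[
\sum_{t=2}^\tau tP_t\le4D_1+\sum_{t=2}^{\tau-1}(2t+1)D_t\le4\sum_{t=1}^{\tau-1}tD_t=4\bigl(\Phi(E_0)-\Phi(E_{\tau-1})\bigr).
\]
Round $\tau-1$ was completed, so Lemma~\ref{lem:invariant} and \eqref{eq:box} give $\Phi(E_{\tau-1})\ge\nu(\Gamma)-k/4$. The right-hand side is thus at most $12k$.
\end{proof}

\begin{lemma}\label{lem:fail}
\texttt{Refine} fails with probability at most $1/2$.
\end{lemma}
\begin{proof}
Condition on the history up to the start of round $t$. Imagine that the sampling in Step 2 continues forever, and let $E^{(r)}$ be the minimizer after $r$ samples. This sequence is independent of $J$, and $E_t=E^{(J)}$.

Suppose that the row sampled at $E^{(r)}$ is $i$. Lemma~\ref{lem:progress}, applied with $f=\Phi/\mu$ and $\delta=x_i(E^{(r)})/\lambda\le\min\{1,\delta_i(E^{(r)})\}$, shows that the optimum rises by at least $\mu x_i(E^{(r)})^2/(25\lambda^2)$. Since $\Pr[J>r]=S\Pr[J=r]$,
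\[
\Ex P_t=\sum_{r\ge0}\Pr[J>r]\,\Ex\bigl[\Phi(E^{(r+1)})-\Phi(E^{(r)})\bigr]\ge\frac{\mu S}{25\lambda^2}\sum_{r\ge0}\Pr[J=r]\,\Ex\, q(E^{(r)})=\frac{\mu S}{25\lambda^2}\,\Ex q_t.
\]
The event $\{\tau\ge t\}$ is determined before round $t$. We can therefore remove the conditioning, sum over $t$ and apply Lemma~\ref{lem:budget}:
\[
\Ex\sum_{t\le\tau}t\,q_t\le\frac{25\lambda^2}{\mu S}\cdot15k=\frac{1500\,d\lambda^3}S=\frac\theta2.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:matching}
For every $k\ge1$, a zero-error randomized algorithm finds a matching of size at least $\nu(\Gamma)-k$ with $\tO(d\sqrt{d/k})$ demand queries in expectation.
\end{theorem}
\begin{proof}
If $k>d$, return the empty matching. Otherwise let $r$ be the largest integer with $2^rk\le d$. Start from the cover $z=\mathbf 1$, and run \texttt{Refine} with the parameters $2^rk,2^{r-1}k,\dots,k$ in turn. Repeat each run independently until it succeeds, and pass its cover to the next run.

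The first input is admissible because $d<2^{r+1}k$, and the later ones are admissible by Lemma~\ref{lem:correct}. At the end, $\nu(H)\ge|z'|-k\ge\nu(\Gamma)-k$, so we return a maximum matching of $H$.

One attempt with parameter $k'$ makes at most $K(S+d)=\tO(d\sqrt{d/k'})$ queries in expectation. By Lemma~\ref{lem:fail}, the repetitions at most double this. The sum over the parameters is geometric.
\end{proof}

\subsection{From Matchings to Matroids}

Let $r_i=v_i(G)$. For an allocation $X$, define a bipartite graph $\Gamma(X)$ whose columns are the goods. Agent $i$ has $r_i$ rows:
\begin{itemize}
\item for each $b\in X_i$, one row adjacent to $b$ and to the out-neighbors of $b$ in the exchange graph;
\item $r_i-|X_i|$ \emph{empty} rows, each adjacent to $F_i(X)$.
\end{itemize}
Put $B=X_i-b$ for the row of $b$, and $B=X_i$ for an empty row. The row has a neighbor in a set $C$ exactly when $v_i(B\cup C)>|B|$. Thus a demand query to $\Gamma(X)$ costs $\tO(1)$ valuation queries.

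Let $Q_X$ be the matching that joins each allocated good to its own row. The goods on a $Q_X$-augmenting path form a transfer path. The next lemma is a version of Cunningham's bound on path lengths \cite{Cun86}.

\begin{lemma}\label{lem:rows}
For every allocation $Y$, we have $\nu(\Gamma(X))\ge|Y|$. If $|Y|>|X|$, then $X$ has a transfer path of length at most $|Y\setminus X|/(|Y|-|X|)$.
\end{lemma}
\begin{proof}
Fix $i$ and let $C=X_i\cap Y_i$. Match the goods of $C$ to their own rows. We check Hall's condition for matching $Y_i\setminus X_i$ into the other $r_i-|C|$ rows of $i$.

Let $L\subseteq Y_i\setminus X_i$. If $L$ meets $F_i(X)$, then it is adjacent to all these rows, and $|L|\le r_i-|C|$. Otherwise let $B$ be the set of goods in $X_i\setminus C$ whose rows are adjacent to $L$. For each $g\in L$, the circuit in $X_i+g$ lies in $(B\cup C)+g$. So $B\cup C$ spans the independent set $L\cup C$, and $|L|\le|B|$.

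Doing this for all agents gives a matching $Q_Y$ of size $|Y|$. The symmetric difference of $Q_X$ and $Q_Y$ contains at least $|Y|-|X|$ disjoint $Q_X$-augmenting paths. Each good on these paths lies in some $Y_i\setminus X_i$, so one of the paths is as short as claimed.
\end{proof}

In the rest of this subsection, $s=n+m$, and $\rho\ge1$ is an integer with $r_i\le\rho$ for all $i$.

\begin{lemma}\label{lem:round}
Suppose that $\sum_ir_i\le2s$. Given a matching $Q$ of $\Gamma(X)$ of size $|X|+k$, where $k\ge\rho$, we can perform $\lceil k/(2\rho)\rceil$ successive augmentations of $X$ with $O(\rho s)$ queries.
\end{lemma}
\begin{proof}
Augment $Q_X$ along $k$ disjoint augmenting paths in its symmetric difference with $Q$. The resulting matching has size $|X|+k$ and still covers every row that $Q_X$ covers. Let $V_i$ be the set of goods that it matches to rows of $i$; this set may be dependent. We work in the \emph{restricted} instance, where $i$ values only the goods in $X_i\cup V_i$. There are at most $2r_i$ of these.

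Define $\xi\in\R^{N\times G}$ by $\xi_i=(1-\frac1\rho)\chi^{X_i}+\frac1\rho\chi^{V_i}$, where $\chi$ denotes an incidence vector. Each row of $i$ whose partner has changed gives an independent set $I$ of the form $X_i-b+g$ or $X_i+g$, and
\[
\xi_i=\chi^{X_i}+\frac1\rho\sum_I(\chi^I-\chi^{X_i}).
\]
There are at most $\rho$ terms, so $\xi_i$ is a convex combination of independent sets. Also $\sum_i\xi_{i,g}\le1$ for every good $g$. Apply Theorem~\ref{thm:edmonds} to the direct sum of the agents' matroids and to the partition matroid that uses each good at most once. It gives a random allocation $Y$ of the restricted instance with mean $\xi$. Thus
\[
\Ex|Y|=|X|+k/\rho,\qquad\Ex|Y\setminus X|\le m/\rho.
\]
We use $Y$ only in the analysis.

The algorithm repeatedly augments along a transfer path of the restricted instance that is shortest over all agents. Let $X^j$ be the allocation after $j$ augmentations, and let $\Lambda_j=\Ex|Y\setminus X^j|$. For $j<k/(2\rho)$ we have $\Ex|Y|-|X^j|>k/(2\rho)$, so a next path exists. Let $\ell_j$ be its length.

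By Lemma~\ref{lem:rows}, $\ell_j(|Y|-|X^j|)\le|Y\setminus X^j|$ for every outcome of $Y$. Taking expectations gives $\ell_j\le2\rho\Lambda_j/k$. Also $\Lambda_{j+1}\le\Lambda_j+\ell_j$. Hence $\Lambda_j\le(1+2\rho/k)^j\,m/\rho\le em/\rho$, and $\ell_j\le2em/k$. There are $\lceil k/(2\rho)\rceil\le k/\rho$ paths, so their total length is $O(m/\rho)$.

To find the paths, we store the restricted exchange graph and the sets $F_i$ explicitly. The part that belongs to agent $i$ takes $O(r_i^2)$ queries to learn, which is $O(\rho s)$ in total. A path of length $\ell$ changes at most $\ell$ bundles, and only their parts must be learned again. This costs $O(\rho^2\cdot m/\rho)$ further queries.
\end{proof}

\begin{theorem}\label{thm:welfare}
If $v_i(G)\le\rho$ for all $i$, a zero-error randomized algorithm finds a \USW{} allocation with $\tO(\rho^{2/3}s^{4/3})$ queries in expectation.
\end{theorem}
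\begin{proof}
If $\rho>s^{1/4}$, then $\rho^{2/3}s^{4/3}>s^{3/2}$, and Theorem~\ref{thm:terao} suffices. Otherwise let $k_0=(\rho^2s)^{1/3}$, and note that $k_0\ge\rho^2$.

Suppose first that $\sum_ir_i\le2s$. We show how to turn any allocation $X$ into a \USW{} allocation by augmentations. Let $\Delta$ be the optimal welfare minus $|X|$. The graph $\Gamma(X)$ has at most $3s$ vertices. Apply Theorem~\ref{thm:matching} to it with error $k_0$, and write the size of the resulting matching as $|X|+k$. By Lemma~\ref{lem:rows}, $k\ge\Delta-k_0$. There are two cases.
\begin{itemize}
\item If $k\ge k_0$, then $k\ge\Delta/2$ and $k\ge\rho$. Lemma~\ref{lem:round} reduces $\Delta$ to at most $(1-\frac1{4\rho})\Delta$, and we repeat. This case occurs $O(\rho\log s)$ times.
\item If $k<k_0$, then $\Delta<2k_0$. We finish with at most $2k_0+1$ breadth first searches.
\end{itemize}
The expected number of queries is
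\[
\tO\bigl(\rho s\sqrt{s/k_0}+\rho^2s+k_0s\bigr)=\tO(k_0s)=\tO(\rho^{2/3}s^{4/3}).
\]

To remove the assumption on $\sum_ir_i$, start with empty bundles and caps $c_i=1$. In each stage, augment $X$ until it is \USW{} in the capped instance, and then double $c_i$ for each agent with $|X_i|=c_i$. Utilities never decrease, so $c_i\le\max(1,2|X_i|)$ at all times. The capped ranks therefore sum to at most $n+2m\le2s$.

If $|X_i|<c_i$ just before the doubling, then $u^X+e_i$ is infeasible even without caps. By downward closure, neither $|X_i|$ nor $c_i$ changes again. As $|X_i|\le\rho$, this happens to every agent within $\lfloor\log_2\rho\rfloor+2$ stages. At that point $X$ is \USW{} by Lemma~\ref{lem:paths}.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $\Psi$ be a valid justice criterion, let the agents have matroid rank valuations, and put $\rho=\max\{1,\max_ix_i^*\}$. A non-redundant allocation with utility vector $x^*$ can be found
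\begin{enumerate}
\item[(a)] deterministically, with $\tO((n+m)\sqrt m)$ valuation queries and in polynomial time given oracles for the valuations and for $\phi$;
\item[(b)] by a zero-error randomized algorithm that is not given $\rho$, with $\tO(\rho^{2/3}(n+m)^{4/3})$ valuation queries in expectation.
\end{enumerate}
The allocation maximizes $\Psi$, is lexicographically largest among the maximizers, and is \USW. Both mechanisms are strategyproof.
\end{theorem}
\begin{proof}
For (a), solve the instances of Theorem~\ref{thm:reduction} with Theorem~\ref{thm:terao}. An instance of size $s'$ costs $\tO(s'\sqrt m)$ queries, and the sizes sum to $\tO(n+m)$.

For (b), try $\hat\rho=2,4,8,\dots$ in turn. Cap every agent at $\hat\rho$ and apply Theorem~\ref{thm:reduction}. All the resulting instances have ranks at most $\hat\rho$ and size at most $n+m$. By Theorem~\ref{thm:welfare}, one of size $s'$ costs $\tO(s'\hat\rho^{2/3}(n+m)^{1/3})$ queries in expectation. So the trial costs $\tO(\hat\rho^{2/3}(n+m)^{4/3})$. Stop as soon as all the utilities returned are below $\hat\rho$.

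The scan in the proof of Lemma~\ref{lem:slots} makes the same decisions with and without the caps until some utility reaches $\hat\rho$. Hence we stop at the first $\hat\rho>\max_ix_i^*$, and the utilities are then $x^*$. This $\hat\rho$ is at most $2\rho$, and the costs of the trials form a geometric series.

The remaining claims follow from Theorem~\ref{thm:vz} and Proposition~\ref{prop:sp}.
\end{proof}

\section{Applying the Results}

Viswanathan and Zick \cite[Section 6]{VZ23} express prioritized Lorenz dominance, weighted leximin and weighted Nash welfare as valid criteria. Theorem~\ref{thm:main} applies with their gain functions unchanged.

\begin{corr}
A prioritized Lorenz dominating, weighted leximin or max weighted Nash welfare allocation can be found with $\tO((n+m)\sqrt m)$ valuation queries. If each agent can use only polylogarithmically many goods, $\tO((n+m)^{4/3})$ queries suffice in expectation.
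\end{corr}

Suppose that the registrar of the introduction has $m=\Theta(n)$ seats and that course loads are bounded. The average number of questions per student then falls from $\tO(n)$ to $\tO(n^{1/3})$. Our second application is to Nisan's problem.

\begin{corr}
A zero-error randomized algorithm finds a maximum matching in a bipartite graph on $d$ vertices with $\tO(d^{4/3})$ demand queries in expectation.
\end{corr}
\begin{proof}
Apply Theorem~\ref{thm:matching} with $k=d^{1/3}$. Then run at most $k+1$ searches for an augmenting path. Each takes $O(d)$ demand queries \cite[Lemma 1]{Nisan21}.
\end{proof}

\section{Limitations}

\texttt{Refine} solves explicit convex programs exactly between its queries. We make no claim about its running time, and Theorem~\ref{thm:main}(b) does not give a faster matching algorithm for graphs whose edges are already known. Its constants and logarithmic factors are also large.

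For large bundles we do not get below the exponent $3/2$. Doing so would have consequences outside fair division. Given two matroids on $G$, let one agent have the rank function of the first, and another the rank function of the dual of the second. The optimal welfare is then the rank of that dual plus the size of a largest common independent set. So a bound of $m^{3/2-\Omega(1)}$, even for two agents, would beat the $\tO(m^{3/2})$ rank queries that \cite{CLSSW19} use to compute this size.

\section{Conclusions and Future Work}

Under matroid rank valuations, every valid justice criterion reduces to welfare maximization with only logarithmic overhead. When bundles are small, both problems can be solved with polynomially fewer queries than the known auction and augmenting path algorithms use.

Three questions remain. Can the exponent $4/3$ be reached deterministically? Can the dependence on $\rho$ be removed? And do nearly linearly many queries suffice, at least when every agent wants a single good?

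\begin{thebibliography}{99}\small
\bibitem{BEF21} M. Babaioff, T. Ezra and U. Feige. Fair and truthful mechanisms for dichotomous valuations. AAAI, 2021.
\bibitem{BV21} S. Barman and P. Verma. Existence and computation of maximin fair allocations under matroid-rank valuations. AAMAS, 2021.
\bibitem{BCIZ21} N. Benabbou, M. Chakraborty, A. Igarashi and Y. Zick. Finding fair and efficient allocations for matroid rank valuations. \emph{ACM Trans. Econ. Comput.} 9(4), 2021.
\bibitem{BBEMN22} J. Blikstad, J. van den Brand, Y. Efron, S. Mukhopadhyay and D. Nanongkai. Nearly optimal communication and query complexity of bipartite matching. FOCS, 2022. arXiv:2208.02526.
\bibitem{CLSSW19} D. Chakrabarty, Y. T. Lee, A. Sidford, S. Singla and S. C. Wong. Faster matroid intersection. FOCS, 2019.
\bibitem{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42(2), 1995.
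\bibitem{Cun86} W. H. Cunningham. Improved bounds for matroid partition and intersection algorithms. \emph{SIAM J. Comput.} 15(4), 1986.
\bibitem{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem{FLN14} J. Fakcharoenphol, B. Laekhanukit and D. Nanongkai. Faster algorithms for semi-matching problems. \emph{ACM Trans. Algorithms} 10(3), 2014.
\bibitem{Fuj80} S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.} 5(2), 1980.
\bibitem{Gro91} H. Groenevelt. Two algorithms for maximizing a separable concave function over a polymatroid feasible region. \emph{European J. Oper. Res.} 54(2), 1991.
\bibitem{HK26} C.-C. Huang and Y. Kobayashi. Auction-based algorithms for matroid intersection: near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685, 2026.
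\bibitem{John48} F. John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant}, 1948.
\bibitem{KLS20} T. Kathuria, Y. P. Liu and A. Sidford. Unit capacity maxflow in almost $O(m^{4/3})$ time. FOCS, 2020.
\bibitem{LBBM26} M. Lucet, N. Benabbou, A. Beynier and N. Maudet. Multilevel fair allocation with matroid-rank preferences. arXiv:2512.24105.
\bibitem{Mad13} A. M\k{a}dry. Navigating central path with electrical flows: from flows to matchings, and back. FOCS, 2013.
\bibitem{MMS26} S. Mehra, S. Mukhopadhyay and V. Shah. Bipartite matching with few rounds of demand queries. arXiv:2610.18777, 2026.
\bibitem{Nisan21} N. Nisan. The demand query model for bipartite matching. SODA, 2021. arXiv:1906.04213.
\bibitem{SM84} T. H. Spencer and E. W. Mayr. Node weighted matching. ICALP, 1984.
\bibitem{ST23} W. Suksompong and N. Teh. Weighted fair division with matroid-rank valuations: monotonicity and strategyproofness. arXiv:2303.14454, 2023.
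\bibitem{TKE88} S. P. Tarasov, L. G. Khachiyan and I. I. Erlikh. The method of inscribed ellipsoids. \emph{Soviet Math. Dokl.} 37, 1988.
\bibitem{Terao23} T. Terao. Faster matroid partition algorithms. ICALP, 2023. arXiv:2303.05920.
\bibitem{VZ23} V. Viswanathan and Y. Zick. A general framework for fair allocation under matroid rank valuations. EC, 2023. arXiv:2208.07311.
\end{thebibliography}

\end{document}
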